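\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{One-Dimensional Fibers of Surfaces in $\ell^2$\\ and Stokes-Type Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the Gauss--Green and Stokes formulas of
Wang, Yu and Zhang for surfaces of arbitrary codimension in $\ell^2$. A
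coordinate projection cuts the surface into curves, and the fundamental theorem
of calculus is applied on each curve. The proof needs no partition of unity, no
cutoff functions and no finite-dimensional divergence theorem, and it makes
several hypotheses superfluous. In infinite codimension, the original proof takes
for granted a differentiability property that its hypotheses do not imply. We
assume a weak form of this property explicitly, and show by an example that the
original statement is false without some such assumption.
\end{abstract}

\tableofcontents

\section{Introduction}

In one variable, integration by parts is the fundamental theorem of calculus
applied to a product. On a manifold, one usually proves a local formula, sums it
with a partition of unity, and removes the assumption of compact support by a
cutoff. This route becomes expensive in infinite dimensions. Lebesgue measure has
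to be replaced, and a nonzero function with compact support is never continuous.

Let us recall the earlier work that is closest to ours.

\begin{itemize}
\item
Skorohod \cite{Sko} and Goodman \cite{Goo} proved divergence theorems in Hilbert
spaces and abstract Wiener spaces. Goodman's proof follows the route just
described.

\item
Airault and Malliavin \cite{AM} and Feyel and de La Pradelle \cite{FL} constructed
Gaussian surface measures in finite codimension. Sections by lines and by
finite-dimensional subspaces are a standard tool in the related theory of sets of
finite perimeter; see \cite{AMMP,Hin}.

\item
Wang, Yu and Zhang \cite{WYZ} introduced measures, normal fields and boundary
orientations for surfaces of arbitrary codimension in $\ell^2$. Their main theorem
\cite[Theorem 6.1]{WYZ} is the identity
\begin{equation}\label{GG}
-\sum_{i=1}^{\infty}\int_{D^\circ}\delta_if\;n^{D^\circ}_{(i,\mathbf J)}
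\dd\mu_{D^\circ}
=\int_{\partial D}f\,n^{\partial D}_{\mathbf J}\dd\mu_{\partial D}
\end{equation}
for a region $D$ in such a surface. Their proof, the only one known to us, derives
a local formula from the finite-dimensional divergence theorem and a series of
determinant identities. It then uses smooth partitions of unity on $\ell^2$ and
compactly supported cutoffs built by Gaussian convolution.
\end{itemize}

In the present paper, we regard the coefficients $n_{(i,\mathbf J)}$, $i\in\N$, as
the coordinates of one vector field $X$. This field is tangent to the fibers of
the projection onto the coordinates in $\mathbf J$, and almost every fiber is a
curve. By Fubini's theorem, the left side of \eqref{GG} is an average of integrals
of a derivative along these curves, and the right side is the average of the
values at their endpoints. Since $D$ is closed, a curve that neither closes up nor
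reaches $\partial D$ runs on for infinite length, and the integrability of $f$
leaves no contribution at such an end. The same picture explains the boundary
orientation, which records whether $X$ enters or leaves $D$.

The ingredients of this argument are classical in finite dimensions. They are
slicing by level sets \cite[Section 4.3]{Fed}, the reduction of a divergence-free
field to level curves \cite{ABC1,ABC2}, and Gaffney's use of completeness and
integrability in place of compact support \cite{Gaf}. The geometric definitions
below are those of \cite{WYZ}, as is the idea of comparing local measures by a
finite-dimensional change of variables. No result of \cite{WYZ} is used.

Our Theorem~\ref{main} compares with \cite[Theorem 6.1]{WYZ} as follows. It omits
two integrability conditions, the assumption $f\in C^1_{\mathcal F}$, and a
restriction on the shape of $D$ near its boundary. In finite codimension it
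contains that theorem in full. In infinite codimension, \emph{the statement
printed in \cite{WYZ} is false}, as Proposition~\ref{example} shows. The proof in
\cite{WYZ} treats the weighted integrand, read in a chart, as a $C^1$ function on
finite-dimensional slices, whereas the hypotheses only provide partial
derivatives. We prove \eqref{GG} whenever this function is differentiable on
slices. We also prove it, with no additional condition on $f$, whenever the
smoothness condition of \cite{WYZ} holds in every chart rather than in one atlas.

Section~2 fixes notation and treats the case of a curve. Section~3 presents
surfaces and their measures, and Section~4 describes the fibers. The Gauss--Green
and Stokes formulas are proved in Sections~5 and~6. Section~7, on which these
proofs do not depend, contains the counterexample.

\section{Preliminaries}

\subsection{Notation}

Fix positive numbers $a_i$ with $\sum_i a_i<\infty$, and put
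$\gamma_i(t)\triangleq(2\pi a_i^2)^{-1/2}e^{-t^2/(2a_i^2)}$. Let $\{\be_i\}$ be the
standard basis of $\ell^2$. For $I\subset\N$, let $P_I$ be the projection onto the
coordinates in $I$, and let $\mu_I$ be the probability measure
$\prod_{i\in I}\gamma_i(x_i)\dd x_i$ on $P_I\ell^2$. Define
\[
W_I(\bx)\triangleq\prod_{i\notin I}\gamma_i(x_i)
\qquad\text{if }\sum_{i\notin I}|\ln\gamma_i(x_i)|<\infty,
\]
and $W_I(\bx)\triangleq\infty$ otherwise. This is the weight $F_{\N\setminus I}$ of
\cite{WYZ}. It satisfies
\begin{equation}\label{weight}
W_I(\bx)=\gamma_i(x_i)\,W_{I\cup\{i\}}(\bx),\qquad i\notin I.
\end{equation}

Let $H^2\subset\ell^2$ be the Hilbert space with norm
$(\sum_i h_i^2/a_i^4)^{1/2}$. A function $f$ is \emph{$H^2$-differentiable} at
$\bx$ if $\bh\mapsto f(\bx+\bh)$ is Fr\'echet differentiable at $0\in H^2$. Its
derivative is then $f'(\bx)\bh=\sum_i\partial_if(\bx)h_i$, an absolutely convergent
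series. A curve $c$ is \emph{$H^2$-differentiable} at $t_0$ if
$(c(t)-c(t_0))/(t-t_0)$ lies in $H^2$ for $t$ near $t_0$ and converges in $H^2$ as
$t\to t_0$. The chain rule holds for such functions and curves. Write
\[
\delta_if\triangleq\partial_if-\frac{x_i}{a_i^2}f.
\]
If $W_J(\bx)<\infty$ and $\bh\in H^2$, then
\[
W_J(\bx+\bh)=W_J(\bx)\exp\Bigl(-\sum_{i\notin J}\frac{2x_ih_i+h_i^2}{2a_i^2}\Bigr),
\]
and the exponent is a continuous quadratic polynomial on $H^2$. So if $f$ is
$H^2$-differentiable at such a point $\bx$, then so is $fW_J$, and
\begin{equation}\label{deriv}
(fW_J)'(\bx)\bh=W_J(\bx)\sum_i\delta_if(\bx)\,h_i
\qquad\text{for }\bh\in H^2\text{ with }P_J\bh=0.
\end{equation}

We identify a set $I\subset\N$ with its increasing enumeration $(i_1,i_2,\dots)$,
which may be finite. For a sequence $\mathbf K=(k_1,k_2,\dots)$ in $\N$, write
$\mathbf K\sim I$ if it has the same length as $I$ and $k_p=i_p$ for all but
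finitely many $p$. For a set $K$, this means that $K\setminus I$ and $I\setminus K$
have the same finite cardinality. Let $\sgn\mathbf K$ be the sign of the finite
permutation that sorts $\mathbf K$, or $0$ if $\mathbf K$ has a repeated entry. The
sequence $(i,\mathbf J)$ is $\mathbf J$ with $i$ placed in front.

Given $m$, we write the points of $P_I\ell^2$ as $(u,\bz)$, where $u\in\R^m$
consists of the first $m$ coordinates. A set on which $\bz$ is fixed and $u$ varies
is called a \emph{slice}. The class $C^k_{\mathcal F}$ of \cite{WYZ} consists of the
functions that are $C^k$ on every slice.

\subsection{Integration along curves}

Besides the inverse function, change of variables and Fubini theorems, we use four
classical facts.

\begin{itemize}
\item[(C1)] The critical values of a $C^2$ map from an open subset of $\R^m$ to
$\R^{m-1}$ form a Lebesgue null set. So do those of a $C^1$ map from an open subset
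of $\R^{m-1}$ to $\R^{m-1}$ \cite{Sar}.
\item[(C2)] The image of a Borel set under a continuous map between Polish spaces
is measurable for the completion of every finite Borel measure
\cite[Theorem 21.10]{Kec}.
\item[(C3)] A connected separable metric one-dimensional manifold, with or without
boundary, is homeomorphic to a circle or an interval \cite{Gal}.
\item[(C4)] If $G$ is differentiable at every point of $[a,b]$ and $G'$ is
integrable, then $\int_a^bG'=G(b)-G(a)$ \cite[Theorem 7.21]{Rud}.
\end{itemize}

\begin{lemma}\label{curve}
Let $M$ be a closed subset of $\ell^2$ that is an embedded one-dimensional $C^1$
manifold with boundary $\partial M$. Let $s$ denote arc length in the direction of a
continuous unit tangent field $\tau$. Put $\sigma=1$ at the points of $\partial M$
where $\tau$ points into $M$, and $\sigma=-1$ at the others. If $G:M\to\R$ is
differentiable along $M$ at every point and
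\[
\int_M\Bigl(|G|+\Bigl|\frac{\mathrm dG}{\mathrm ds}\Bigr|\Bigr)\dd s
+\sum_{\partial M}|G|<\infty,
\]
then
\[
-\int_M\frac{\mathrm dG}{\mathrm ds}\dd s=\sum_{\partial M}\sigma G.
\]
\end{lemma}

\begin{proof}
There are countably many components, each of them closed, so we may assume that $M$
is connected. If $M$ is a circle, both sides vanish by (C4). Otherwise, by (C3), arc
length gives a homeomorphism $c$ from an interval onto $M$.

This interval contains each of its finite endpoints $b$. Indeed, $c$ is
$1$-Lipschitz, so $c(s)$ converges as $s\to b$. The limit lies in the closed set
$M$, and it equals $c(b)$ by the continuity of $c^{-1}$. At an infinite end of the
interval, $G\circ c$ has a limit by (C4), and this limit is $0$ because $G$ is
integrable. The formula now follows from (C4).
\end{proof}

\section{Surfaces and Surface Measures}

Fix a nonempty set $I_0\subset\N$.

\begin{definition}
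Let $S\subset\ell^2$, and let $I\sim I_0$ be a set. An \emph{$I$-chart} of $S$ is a
$C^1$ map $\varphi:V\to\ell^2$, with $V$ open in $P_I\ell^2$, such that
$P_I\varphi=\mathrm{id}$ and $\varphi(V)$ is a relatively open subset of $S$. We call
$S$ a \emph{surface} if it is covered by charts. It has \emph{finite codimension} if
$\N\setminus I_0$ is finite.
\end{definition}

We identify functions on $V$ with functions on $\varphi(V)$. For
$\mathbf K\sim I_0$, choose $m$ with $k_p=i_p$ for $p>m$, and put
\[
\Delta^\varphi_{\mathbf K}\triangleq
\det\bigl(\partial_{i_q}\varphi_{k_p}\bigr)_{p,q\leqslant m}.
\]
Increasing $m$ by one adds a last row $(0,\dots,0,1)$, so the choice of $m$ is
immaterial. Summing over the countably many sets $K\sim I_0$, define
\[
n^\varphi\triangleq\Bigl(\sum_K|\Delta^\varphi_K|^2\Bigr)^{1/2}\in[1,\infty],
\qquad
\lambda^\varphi\triangleq W_I\cdot\varphi_*(\mu_I|_V).
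\]

\begin{lemma}\label{charts}
Let $\varphi$ be an $I$-chart, and let $K\sim I_0$ be a set. A point
$\bx\in\varphi(V)$ lies in some $K$-chart $\psi$ if and only if
$\Delta^\varphi_K(\bx)\neq0$. On the overlap of $\varphi$ and $\psi$,
\begin{equation}\label{cocycle}
\Delta^\varphi_{\mathbf L}=\Delta^\varphi_K\Delta^\psi_{\mathbf L}
\quad(\mathbf L\sim I_0),\qquad
n^\varphi=|\Delta^\varphi_K|\,n^\psi,\qquad
\lambda^\psi=|\Delta^\varphi_K|\,\lambda^\varphi.
\end{equation}
\end{lemma}

\begin{proof}
For large $m$ we have $P_K\varphi(u,\bz)=(T_\bz(u),\bz)$, and the Jacobian of $T_\bz$
is $\Delta^\varphi_K$. Where it is nonzero, $P_K\varphi$ has an invertible
derivative, so $\varphi\circ(P_K\varphi)^{-1}$ is locally a $K$-chart.

Conversely, let $\psi$ be a $K$-chart. On the overlap,
$\varphi(u,\bz)=\psi(T_\bz(u),\bz)$. The chain rule in $u$ gives the first identity,
and the choice $\mathbf L=I$ shows that $\Delta^\varphi_K\neq0$. The second identity
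follows from the first. Finally, let $R$ be the common tail of $I$ and $K$ after $m$
places. By \eqref{weight}, each of $\lambda^\varphi$ and $\lambda^\psi$ equals
$W_R\dd u\dd\mu_R(\bz)$ in its own coordinates. The third identity is thus the change
of variables formula for $T_\bz$.
\end{proof}

By \eqref{cocycle}, the measures $n^\varphi\lambda^\varphi$ agree on overlaps.
Countably many charts cover $S$, so these measures are the restrictions of a unique
Borel measure $\mu_S$, the \emph{surface measure}.

\begin{definition}
A surface is \emph{oriented} by a covering family of charts if $n^\varphi<\infty$ for
each of them, and $\Delta^\varphi_K>0$ wherever $\varphi$ overlaps a $K$-chart of the
family. Its \emph{normal field} is
$n^S_{\mathbf L}\triangleq\Delta^\varphi_{\mathbf L}/n^\varphi$, for $\varphi$ in the
family. An arbitrary $K$-chart is \emph{positive} if $n^S_K>0$ on it.
\end{definition}

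By \eqref{cocycle}, $n^S_{\mathbf L}$ is well defined, and on every $K$-chart $\psi$,
\begin{equation}\label{normal}
n^S_{\mathbf L}=n^S_K\,\Delta^\psi_{\mathbf L},\qquad
|n^S_K|\,\mu_S=\lambda^\psi.
\end{equation}

\begin{definition}
An oriented surface is \emph{smooth} if it is covered by a family $\mathcal A$ of
charts such that, for each $I$-chart $\varphi:V\to S$ in $\mathcal A$:
\begin{itemize}
\item[(S1)] $n^\varphi W_I$ is bounded on $\varphi(V)$;
\item[(S2)] every coordinate $\varphi_k$ is $C^2$ on slices;
\item[(S3)] $t\mapsto\varphi(\bv+t\be_i)$ is $H^2$-differentiable at $0$ for all
$\bv\in V$ and $i\in I$.
\end{itemize}
\end{definition}

\begin{definition}\label{region}
Let $S$ be oriented, and let $D\subset S$ be closed in $\ell^2$. Let $D^\circ$ be its
interior in $S$, and put $\partial D\triangleq D\setminus D^\circ$. We call $D$ a
\emph{region with boundary} if every point of $\partial D$ lies in a positive
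$K$-chart $\varphi$ with
\[
\varphi^{-1}(D)=\{r\geqslant0\},\qquad
r(\bv)=\varepsilon\bigl(v_k-h(P_{K'}\bv)\bigr),
\]
where $k\in K$, $K'=K\setminus\{k\}$, $\varepsilon=\pm1$, and $h$ is of class $C^1$.
\end{definition}

The measure $\mu_{D^\circ}$ and the field $n^{D^\circ}$ are the restrictions of
$\mu_S$ and $n^S$. The maps $\beta(\bv')\triangleq\varphi(\bv'+h(\bv')\be_k)$ are
$K'$-charts of $\partial D$. Hence $\partial D$ is a surface and has a measure
$\mu_{\partial D}$. For $\mathbf J\sim K'$, put
\begin{equation}\label{bnormal}
n^{\partial D}_{\mathbf J}\triangleq
\varepsilon\sgn(k,K')\,\Delta^\beta_{\mathbf J}/n^\beta.
\end{equation}
The absolute value does not depend on the chart, by \eqref{cocycle}. Neither does the
sign, by Lemma~\ref{sign} below.

As in \cite{WYZ}, we assume from now on that $\mu_{\partial D}$ is $\sigma$-finite.
For a chart $\psi$ of $\partial D$, this measure takes only the values $0$ and
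$\infty$ on subsets of $\{n^\psi=\infty\}$, so that set is null. Thus, on every
$J$-chart $\psi$ of $\partial D$,
\begin{equation}\label{bmeasure}
|n^{\partial D}_J|\,\mu_{\partial D}=\lambda^\psi.
\end{equation}

\begin{remark}
Let us match this with \cite[Definitions 5.4 and 5.6]{WYZ}. There $k=k_{i_0}$ for an
even ordering $\mathbf K=(k_0,k_1,\dots)$ of $K$, and $\varepsilon=(-1)^{i_0}$,
$r=-\rho$. Moving $k$ to the front gives
$\sgn(\mathbf K\setminus\{k\})=\varepsilon\sgn(k,K')$, so \eqref{bnormal} is the
normal field defined there.

The map $\varphi$ of \cite{WYZ} is required to parametrize only $D$, on
$\{r\geqslant0\}$. If $\psi$ is an $I$-chart of $S$, differentiating
$P_K\psi\circ P_I\varphi=\mathrm{id}$ on that set gives $\Delta^\psi_K\neq0$. So
$\varphi$ locally agrees on $\{r\geqslant0\}$ with a $K$-chart of $S$. Its positivity
is the convention used in the proof of \cite[Proposition 5.1]{WYZ}. Finally,
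\cite{WYZ} requires $P_{\N\setminus K}\varphi$ to be independent of $v_k$, which we do
not need.
\end{remark}

\section{The Local Structure of the Fibers}

Let $D$ be a region with boundary in a smooth surface $S$. Fix a nonempty set $J$
such that $(i,J)\sim I_0$, a condition that does not depend on $i$. Define
\[
X_i\triangleq n^S_{(i,J)},\qquad X\triangleq\sum_iX_i\be_i,\qquad
D_\by\triangleq\{\bx\in D:P_J\bx=\by\}\quad(\by\in P_J\ell^2).
\]
Then $P_JX=0$ and $\|X\|\leqslant1$. By (S1) and \eqref{weight}, $W_J$ is finite on
$S$.

In an $I$-chart $\varphi$ and for large $m$, we have
$P_J\varphi(u,\bz)=(\pi_\bz(u),\bz)$ with $u\in\R^m$ and $\pi_\bz(u)\in\R^{m-1}$. Let
$\xi\in\R^m$ be the cross product of the rows of the Jacobian matrix $\pi_\bz'(u)$,
that is,
\[
w\cdot\xi=\det\begin{pmatrix}w\\ \pi_\bz'(u)\end{pmatrix},\qquad w\in\R^m.
\]
By definition, $\Delta^\varphi_{(i,J)}=\nabla_u\varphi_i\cdot\xi$ for every $i$. Hence
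\eqref{normal} gives
\begin{equation}\label{tangent}
X=n^S_I\sum_{q=1}^m\xi_q\,\frac{\partial\varphi}{\partial u_q}.
\end{equation}
So $X$ is tangent to $S$, and it vanishes exactly at the critical points of
$\pi_\bz$. Taking $\varphi\in\mathcal A$ shows that $X$ has values in $H^2$.

Near a point where $X_i\neq0$, Lemma~\ref{charts} provides a $(J\cup\{i\})$-chart
$\psi$. In this chart the fibers of $P_J$ are the curves
$c_\by(t)\triangleq\psi(\by+t\be_i)$, and $\xi=\sgn(i,J)\,\be_i$. By \eqref{tangent},
\eqref{normal} and \eqref{weight},
\begin{equation}\label{straight}
X=X_i\,c_\by'(t),\qquad |X_i|\dd\mu_S=W_J\dd t\dd\mu_J(\by).
\end{equation}

On $\partial D$, let $\sigma$ be $1$, $-1$ or $0$ according as $X$ points into $D$,
points out of $D$, or is tangent to $\partial D$. In a chart as in
Definition~\ref{region}, $\sigma$ is the sign of the derivative of $r$ along $X$.

\begin{lemma}\label{sign}
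The sign of $\varepsilon\sgn(k,K')\Delta^\beta_J$ is $\sigma$. In particular,
$n^{\partial D}_J=\sigma\,|n^{\partial D}_J|$.
\end{lemma}

\begin{proof}
Take $m$ so large that $v_k$ is one of the coordinates $u$, and let $u'$ denote the
others. The chart is positive, so by \eqref{tangent}, $\sigma$ is the sign of
\[
\nabla_ur\cdot\xi=\det\frac{\partial(r,\pi_\bz)}{\partial u}
=\det\frac{\partial(r,u')}{\partial u}\cdot
\det\frac{\partial(r,\pi_\bz)}{\partial(r,u')}.
\]
The first factor is $\varepsilon\sgn(k,K')$. The second is the Jacobian of $\pi_\bz$
with respect to $u'$ at fixed $r$, which is $\Delta^\beta_J$ when $r=0$.
\end{proof}

Call $\by$ \emph{regular} if $X\neq0$ on $D_\by$ and $\sigma\neq0$ on
$D_\by\cap\partial D$. For regular $\by$, the set $D_\by$ is locally one of the curves
$c_\by$, or half of one at a point of $\partial D$, where $r$ has nonzero derivative
along the curve. Thus $D_\by$ is a one-dimensional $C^1$ manifold, closed in $\ell^2$,
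with boundary $\partial D_\by=D_\by\cap\partial D$. Its unit tangent field
$\tau\triangleq X/\|X\|$ is continuous, by \eqref{tangent} in a positive chart, and
$\sigma$ has the meaning given to it in Lemma~\ref{curve}.

\begin{lemma}\label{slicing}
With respect to $\mu_J$, almost every $\by$ is regular. For every Borel function
$g\geqslant0$ on $D$,
\begin{align}
\int_Dg\,\|X\|\dd\mu_S
&=\int\Bigl(\int_{D_\by}g\,W_J\dd s\Bigr)\dd\mu_J(\by),\label{slice1}\\
\int_{\partial D}g\,|n^{\partial D}_J|\dd\mu_{\partial D}
&=\int\Bigl(\sum_{\partial D_\by}g\,W_J\Bigr)\dd\mu_J(\by).\label{slice2}
\end{align}
\end{lemma}

\begin{proof}
In a chart of $\mathcal A$, the image of $\{X=0\}$ under $P_J$ is measurable by (C2).
Its section at $\bz$ is the set of critical values of $\pi_\bz$, which is null by (S2)
and (C1). By Fubini's theorem, the image is $\mu_J$-null. In a chart $\beta$ of
$\partial D$, we have $\{\sigma=0\}=\{\Delta^\beta_J=0\}$ by Lemma~\ref{sign}, and the
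same argument applies with the second half of (C1). Countably many charts suffice, so
almost every $\by$ is regular.

By countable additivity, it is enough to prove \eqref{slice1} when $g$ is carried by
$\{X=0\}$ or by one $(J\cup\{i\})$-chart. In the first case both sides vanish. In the
second, \eqref{straight} gives $\mathrm ds=\|X\|\,|X_i|^{-1}\dd t$, and so
$\|X\|\dd\mu_S=W_J\dd s\dd\mu_J$.

Likewise, by Lemma~\ref{charts} for $\partial D$, it is enough to prove \eqref{slice2}
when $g$ is carried by $\{\sigma=0\}$ or by one $J$-chart of $\partial D$. In the first
case both sides vanish, and in the second the identity is \eqref{bmeasure}.
\end{proof}

It remains to differentiate along the fibers. Let $f$ be $H^2$-differentiable at every
point of an open set $O\supset D$. We say that \emph{condition} (R) holds if at least
one of the following is true.
\begin{itemize}
\item[(R1)] Property (S3) holds in every chart of $S$.
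\item[(R2)] For every $I$-chart $\varphi\in\mathcal A$, the restriction of
$(fW_I)\circ\varphi$ to each slice is differentiable at the points of
$\varphi^{-1}(D)$.
\end{itemize}

\begin{remark}\label{auto}
In finite codimension, (R1) is automatic, because each curve
$t\mapsto\varphi(\bv+t\be_i)$ stays in a translate of a finite-dimensional coordinate
subspace. Condition (R2) is a weak form of what is used in the proof of
\cite[Proposition 5.3]{WYZ}. There $(fW_I)\circ\varphi$ is taken to be $C^1$ on slices,
so that the finite-dimensional Gauss--Green formula can be applied.
\end{remark}

\begin{lemma}\label{chain}
Assume \textup{(R)}, and let $\by$ be regular. At every point of $D_\by$, the function
$G\triangleq fW_J$ is differentiable along $D_\by$, and
\[
\frac{\mathrm dG}{\mathrm ds}=W_J\sum_i\delta_if\;\tau_i.
\]
\end{lemma}

\begin{proof}
By \eqref{deriv}, we must show that $\mathrm dG/\mathrm ds=G'(\bx)\tau$. Under (R1), the
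curves $c_\by$ are $H^2$-differentiable, and this is the chain rule.

Assume (R2). By \eqref{weight}, $W_J/W_I$ is a smooth function of finitely many
coordinates, so $G\circ\varphi$ is also differentiable on slices. By (S3), its partial
derivatives are $G'(\bx)\,\partial\varphi/\partial u_q$. The fiber is locally a curve
$\varphi(u(s),\bz)$ with $\bz$ fixed and $u$ of class $C^1$. Therefore
\[
\frac{\mathrm dG}{\mathrm ds}
=\sum_{q=1}^mu_q'(s)\,G'(\bx)\frac{\partial\varphi}{\partial u_q}=G'(\bx)\tau.\qedhere
\]
\end{proof}

\section{The Global Gauss--Green-Type Theorem}

\begin{theorem}[Gauss--Green formula]\label{main}
Let $D$ be a region with boundary in a smooth surface $S$, with $\mu_{\partial D}$
$\sigma$-finite. Let $\mathbf J$ be a nonempty sequence of distinct positive integers
with $(i,\mathbf J)\sim I_0$. Let $f$ be a Borel function on an open set $O\supset D$
that is $H^2$-differentiable at every point, and suppose that
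\begin{equation}\label{hyp}
f\in L^1(\mu_{D^\circ}),\qquad
\sum_i|\delta_if|\,|n^{D^\circ}_{(i,\mathbf J)}|\in L^1(\mu_{D^\circ}),\qquad
f\in L^1(\mu_{\partial D}).
\end{equation}
If $S$ has infinite codimension, assume also \textup{(R)}. Then
\[
-\sum_{i=1}^{\infty}\int_{D^\circ}\delta_if\;n^{D^\circ}_{(i,\mathbf J)}
\dd\mu_{D^\circ}
=\int_{\partial D}f\,n^{\partial D}_{\mathbf J}\dd\mu_{\partial D}.
\]
\end{theorem}

\begin{proof}
Sorting $\mathbf J$ multiplies both sides by the same sign, so we may take $\mathbf J$
to be a set $J$. By Remark~\ref{auto}, (R) holds in every case. Put $G\triangleq fW_J$.
Let $g\triangleq\sum_i\delta_if\,\tau_i$ on $D^\circ\cap\{X\neq0\}$, and $g\triangleq0$
elsewhere. This function is Borel, since each $\partial_if$ is a pointwise limit of
difference quotients. By Lemma~\ref{chain}, $\mathrm dG/\mathrm ds=gW_J$ on every
regular fiber, apart from its countably many endpoints.

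Apply \eqref{slice1} to $|f|\mathbf 1_{D^\circ}$ and $|g|$, and \eqref{slice2} to $|f|$.
By \eqref{hyp} and $\|X\|\leqslant1$, all three integrals are finite. Hence, for almost
every $\by$, Lemma~\ref{curve} applies to $G$ on $D_\by$ and gives
\[
-\int_{D_\by}g\,W_J\dd s=\sum_{\partial D_\by}\sigma f\,W_J.
\]
Integrate with respect to $\mu_J$, and apply Lemma~\ref{slicing} to positive and
negative parts. The result is
\[
-\int_{D^\circ}\sum_i\delta_if\;X_i\dd\mu_S
=\int_{\partial D}f\,\sigma\,|n^{\partial D}_J|\dd\mu_{\partial D}.
\]
On the left, \eqref{hyp} allows us to exchange the sum and the integral. On the right,
$\sigma|n^{\partial D}_J|=n^{\partial D}_J$ by Lemma~\ref{sign}. Theorem~\ref{main}
follows.
\end{proof}

\begin{remark}\label{compare}
In \cite[Theorem 6.1]{WYZ}, condition (R) is absent. The middle condition in
\eqref{hyp} is replaced there by $f\in C^1_{\mathcal F}(O)$ and the
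$\mu_{D^\circ}$-integrability of
\begin{equation}\label{old}
\begin{gathered}
\sum_i\Bigl(|\partial_if|+\frac{|x_if|}{a_i^2}\Bigr)|X_i|,\qquad
f\Bigl(\sum_i\frac{X_i^2}{a_i^2}\Bigr)^{1/2},\\
|\partial_if|+\frac{|x_if|}{a_i^2}\quad(i\in\N).
\end{gathered}
\end{equation}
The first of these implies our middle condition, and we have not used the others.

In finite codimension, $H^2$-differentiability may be replaced by
$f\in C^1_{\mathcal F}(O)$, as in \cite[Remark 6.2]{WYZ}. Indeed, each curve $c_\by$ then
lies in a slice of $\ell^2$, so Lemma~\ref{chain} is the finite-dimensional chain rule.
\end{remark}

\section{Differential Forms and the Stokes-Type Identity}

In this section, $K$ runs over the sets with $K\sim I_0$, and $J$ over the sets with
$(i,J)\sim I_0$. Following \cite[Section 7]{WYZ}, for a family of functions
$\mathbf f=(f_J)$ we put
\[
(\delta\mathbf f)_K\triangleq
-\sum_{i\in K}\sgn(i,K\setminus\{i\})\,\delta_if_{K\setminus\{i\}}
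\]
and
\[
\int_{D^\circ}\delta\mathbf f\triangleq
\sum_K\int_{D^\circ}(\delta\mathbf f)_K\,n^{D^\circ}_K\dd\mu_{D^\circ},\qquad
\int_{\partial D}i^*\mathbf f\triangleq
\sum_J\int_{\partial D}f_J\,n^{\partial D}_J\dd\mu_{\partial D}.
\]

\begin{theorem}[Stokes formula]
Suppose that each pair $(f_J,J)$ satisfies the hypotheses of Theorem~\ref{main}, that
$\sum_J|f_J|\in L^1(\mu_{\partial D})$, and that
$\sum_{i,J}|\delta_if_J|\in L^1(\mu_{D^\circ})$. Then
\[
\int_{D^\circ}\delta\mathbf f=\int_{\partial D}i^*\mathbf f.
\]
\end{theorem}

\begin{proof}
As in \cite{WYZ}, sum the Gauss--Green formulas for the pairs $(f_J,J)$. The series
converge absolutely, and $n^{D^\circ}_{(i,J)}=\sgn(i,J)\,n^{D^\circ}_{J\cup\{i\}}$ for
$i\notin J$. Grouping the terms on the left by $K=J\cup\{i\}$ gives the result.
\end{proof}

\section{A Counterexample in Infinite Codimension}

We now show that (R) cannot be deleted, even under all the hypotheses of
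\cite[Theorem 6.1]{WYZ}. The idea is to make $f$ jump along many fibers, at points
where no coordinate line detects the jump.

Write the points of $\R^3$ as $u=(\zeta,t)$, with $\zeta=u_1+\mathrm iu_2$ and $t=u_3$,
and put
\[
y=\pi(u)\triangleq(1+\mathrm it)\zeta.
\]
Then $(y,t)$ is a global smooth coordinate system on $\R^3$. An \emph{axis line} is a
line parallel to one of the three $u$-axes.

We use the following theorem of Davies \cite{Dav}; see also \cite[Section 1]{DGO}. There
is a set of full measure in the unit square such that, through each of its points and
in every arc of directions, some line meets the set at that point only. For the related
use of residual sets of directions, see Cs\"ornyei \cite{Cso}.

\begin{lemma}\label{nikodym}
There are a compact set $C\subset\mathbb C$ of positive area and a continuous function
$\theta:C\to\R$ with the following property. Every axis line through a point of
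$E\triangleq\{(y,t):y\in C,\ t=\theta(y)\}$ meets $\pi^{-1}(C)$ at that point only.
\end{lemma}

\begin{proof}
Let $A$ be a compact subset of Davies' set, of positive area, with $0\notin A$. Call a
direction \emph{free} at $y\in A$ if the line through $y$ in that direction meets $A$
only at $y$. The pairs consisting of a point and a direction that is not free there form
a continuous image of $\{(y,y')\in A^2:y\neq y'\}$, hence a $\sigma$-compact set. So the
free directions at each $y\in A$ form a dense $G_\delta$ set.

The map $\pi$ sends the three axis lines through the point with coordinates $(y,t)$
bijectively onto the lines through $y$ with directions
\[
1+\mathrm it,\qquad \mathrm i(1+\mathrm it),\qquad \mathrm iy/(1+\mathrm it).
\]
Each direction turns strictly monotonically with $t$. By Baire's theorem, for every
$y\in A$ there is a $t$ for which all three are free. These pairs $(y,t)$ form a Borel
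set. Such a set has a Lebesgue measurable selection $t=\theta(y)$, by the
Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec} and (C2). By Lusin's theorem,
$\theta$ is continuous on some compact $C\subset A$ of positive area.
\end{proof}

\begin{proposition}\label{example}
Let $I_0=\{1,2,3\}$ and $J=\{4,5\}$. There are a smooth surface $S$, closed in $\ell^2$,
and a function $f:\ell^2\to[0,1]$ such that $D=S$ and $f$ satisfy all the hypotheses of
\cite[Theorem 6.1]{WYZ}, but the left side of \eqref{GG} is positive. Since
$\partial D=\emptyset$, the right side is $0$.
\end{proposition}

\begin{proof}
\textbf{Step 1: bump functions.}
Distances, $C^1$ norms and $\partial_t$ refer to the coordinates $(y,t)$. The union $Z$
of the axis lines that meet $E$ is closed, and $Z\cap\pi^{-1}(C)=E$. For $k\geqslant1$,
choose $\eta_k\in C_c^\infty(\R^3;[0,1])$ such that:
\begin{itemize}
\item[(a)] $\eta_k=1$ where $y\in C$ and $2^{-k-1}\leqslant t-\theta(y)\leqslant2^{-k}$;
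\item[(b)] $\eta_k=0$ on $Z$, at distance at least $2^{1-k}$ from $E$, and where
$y\in C$ and $t-\theta(y)\notin(0,2^{1-k})$;
\item[(c)] $\int_{\{y\notin C\}}|\partial_t\eta_k|\dd t\dd y\leqslant2^{-k}$.
\end{itemize}
The compact set in (a) is disjoint from the closed set in (b), so these two conditions
can be met. To obtain (c), multiply by a smooth cutoff in $y$ that equals $1$ on $C$ and
is supported close enough to $C$.

An axis line either lies in $Z$ or has positive distance from $E$. By (b), all but
finitely many $\eta_k$ therefore vanish identically on it.

\textbf{Step 2: the surface.}
Choose $\mathbf b$ with $b_1=\dots=b_5=0$ and $\gamma_i(b_i)=1$ for all large $i$. Then
$b_i^2=O(a_i^2|\ln a_i|)$, so $\mathbf b\in\ell^2$. Choose $5<p_1<p_2<\cdots$ with
\begin{equation}\label{sparse}
(a_{p_k}+|b_{p_k}|)\,\|\eta_k\|_{C^1}\leqslant2^{-k}.
\end{equation}
Let $S\triangleq\varphi(\R^3)$, where
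\[
\varphi(u)\triangleq(u_1,u_2,u_3,\operatorname{Re}y,\operatorname{Im}y,0,0,\dots)
+\mathbf b+\sum_ka_{p_k}^2\eta_k(u)\,\be_{p_k}.
\]
By \eqref{sparse}, $\varphi$ is $C^1$, so $S$ is a closed graph. Property (S2) is clear,
and (S3) follows from the end of Step~1. The Cauchy--Binet formula gives
$n^\varphi\leqslant\|\varphi'\|^3$. On $S$, each of $W_{I_0}$ and $W_J$ is a smooth
positive function times
\[
\exp\Bigl(-\sum_k\bigl(b_{p_k}\eta_k+\tfrac12a_{p_k}^2\eta_k^2\bigr)\Bigr),
\]
which is $C^1$ by \eqref{sparse}. Hence the restrictions of $\varphi$ to balls orient
$S$ and make it a smooth surface.

Since $\Delta^\varphi_{(3,4,5)}=1+t^2$, the coordinates $(t,y)$ define a global positive
$\{3,4,5\}$-chart. By \eqref{straight},
\begin{equation}\label{exX}
|X_i|\leqslant|\partial_t\varphi_i|,\qquad
X_i\dd\mu_S=(\partial_t\varphi_i)\,W_J\dd t\dd\mu_J(y).
\end{equation}

\textbf{Step 3: the function.}
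Let $\chi:\R\to[0,1]$ be smooth, with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$, and put
$\chi(\infty)\triangleq1$. Define
\[
f(\bx)\triangleq\chi\Bigl(\sum_k\frac{(x_{p_k}-b_{p_k})^2}{a_{p_k}^4}\Bigr).
\]
This function is Borel. On each coset of $H^2$, the sum is either identically infinite
or a continuous quadratic polynomial. So $f$ is $H^2$-differentiable everywhere and
belongs to $C^1_{\mathcal F}(\ell^2)$.

On $S$, with $Q\triangleq\sum_k\eta_k^2$, we have $f=\chi(Q)$ and
$\partial_{p_k}f=2\chi'(Q)\eta_k/a_{p_k}^2$, and the other partial derivatives vanish.
Each of these functions is bounded and vanishes outside one fixed compact subset of $S$.
By \eqref{sparse} and \eqref{exX}, the sums $\sum_iX_i^2/a_i^2$ and
$\sum_i|x_iX_i|/a_i^2$ are bounded on that set. To verify \eqref{hyp} and \eqref{old},
it therefore remains to show that
\[
\sum_i|\partial_if|\,|\partial_t\varphi_i|
=2|\chi'(Q)|\sum_k\eta_k|\partial_t\eta_k|
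\]
is integrable in $(y,t)$. Over $y\notin C$, this follows from (c). For $y\in C$, the
expression vanishes when $t\leqslant\theta(y)$, where all $\eta_k$ are $0$, and when
$0<t-\theta(y)\leqslant\frac12$, where $Q\geqslant1$. For larger $t$, only $\eta_1$
contributes. Thus all the hypotheses hold.

\textbf{Step 4: the integral.}
By \eqref{exX}, the left side of \eqref{GG} equals
\[
-\int\Bigl(\int_{\R}W_J\sum_i\delta_if\;\partial_t\varphi_i\dd t\Bigr)\dd\mu_J(y).
\]
On any open $t$-interval on which only finitely many $\eta_k$ are nonzero, the inner
integrand is $\partial_t(fW_J)$, by \eqref{deriv}. If $y\notin C$, this applies on all
of $\R$, and the inner integral is $0$. If $y\in C$, the integrand is $0$ for
$t\leqslant\theta(y)$ and is $\partial_t(fW_J)$ for $t>\theta(y)$. Since $f=1$ just
above $\theta(y)$, the inner integral is $-W_J(y,\theta(y))$. The left side of
\eqref{GG} is therefore
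\[
\int_CW_J(y,\theta(y))\dd\mu_J(y)>0.\qedhere
\]
\end{proof}

\end{document}
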